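# Extremal branching random walks with exponential steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the $j$th child of every particle is displaced by a sum of $j$ independent Exponential(1) variables. Addario-Berry and Ford proved that the minimal position at level $n$ has median $n/e+(3/2e)\log n+O(1)$, however siblings are coupled. We characterize the exact extreme values of the error term, allowing each particle to choose its coupling in the light of the past, and we prove that they converge. We also show that the formula needs independence only along pairs of paths. Finally, we find the heaviest and the lightest possible upper tails. Contrary to a suggestion of Addario-Berry and Ford, neither the Poisson-weighted infinite tree nor the Poisson–Dirichlet walk is extremal.

## 1. Introduction

A branching random walk describes a population on the line in which each child is born at a random distance from its parent. We work on the Ulam–Harris tree, whose $n$th generation is $T_n=\mathbb N^n$. Each vertex $v$ carries a vector $\mathbf X^v=(X^v_i:i\ge1)$, and $X_i^v$ is the displacement along the edge from $v$ to its child $vi$. Let $S(v)$ be the total displacement from the root to $v$, and put
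$$M_n=\min_{v\in T_n}S(v),\qquad \widetilde M_n=\min\{x:\mathbb P\{M_n\le x\}\ge1/2\}.$$

Following [1], a vector $\mathbf X$ has *exponential steps* if $X_i$ has the Gamma$(i)$ law for every $i$. By a *walk* we mean any jointly distributed family $(\mathbf X^v)$ of such vectors. A walk is *homogeneous* if the $\mathbf X^v$ are independent copies of one vector $\mathbf X$. Two homogeneous walks are classical. In the Poisson-weighted infinite tree (PWIT), the $X_i$ are the points of a Poisson process. In the Poisson–Dirichlet walk, which models Pratt trees of primes [10], the $e^{-X_i}$ come from uniform stick-breaking.

Write
$$m_n=\frac ne+\frac3{2e}\log n .$$
Addario-Berry and Ford [1, Theorems 1.1 and 1.2] proved that, uniformly over homogeneous walks,
$$\widetilde M_n=m_n+O(1),\tag{1.1}$$
$$\mathbb P\{M_n>m_n+x\}\ll_c e^{-cx}\qquad(c<1,\ x\ge0).\tag{1.2}$$
The logarithmic correction had been found for finite branching in [2, 13]. Aïdékon's theorem [3] shows that $M_n-m_n$ converges in law for each fixed homogeneous walk, and [4, 7] treat step distributions outside the scope of that theorem. These limit theorems concern one reproduction law, used independently at every vertex. They leave open how far dependence can move the median, which couplings move it furthest, and how much independence (1.1) requires.

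Call a walk *adaptive* if, given the vectors of all earlier generations, the $\mathbf X^v$ with $v\in T_n$ are independent and each has exponential steps. Their laws may depend on $v$ and on the past. Let $\Gamma_i$ be the Gamma$(i)$ distribution function. The *comonotone* vector is $\mathbf X^+=(\Gamma_i^{-1}(U):i\ge1)$, where $U$ is a single uniform variable.

For a distribution function $u$, put $Ju(x)=\int_{-\infty}^xu$ and
$$Q_{\mathbf X}u(x)=1-\mathbb E\prod_i\bigl(1-u(x-X_i)\bigr),$$
$$Q_+=Q_{\mathbf X^+},\qquad Q_-u(x)=\sup_{\mathbf X}Q_{\mathbf X}u(x),\qquad Q_0u=\min(1,Ju).$$
The supremum is over vectors with exponential steps. Let $u_n^+,u_n^-,u_n^0$ be the $n$th iterates of the last three operators, started from $\mathbf 1_{[0,\infty)}$, and let $\tau_n^+,\tau_n^-,\tau_n^0$ be their medians. Our main result is the sharp form of (1.1).

**Theorem 1.1.** (a) *For every $n$, every adaptive walk satisfies $\tau_n^-\le\widetilde M_n\le\tau_n^+$, and both bounds are attained. There are constants $C_-<C_+$ such that*
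$$\tau_n^\pm=\frac ne+\frac3{2e}\log n+C_\pm+o(1).$$

(b) *For homogeneous walks, $\widetilde M_n=m_n+C(\mathbf X)+o(1)$ uniformly in $\mathbf X$. The values $C(\mathbf X)$ fill a compact interval. Its right endpoint is $C_+$, which is attained only by the law of $\mathbf X^+$.*

**Remark.** The proof applies to every fixed quantile. We do not obtain closed forms for $C_\pm$, and we do not identify the law attaining the left endpoint in (b).

Much less independence suffices for (1.1). Consider the following conditions.

- **(I1)** The displacements along any one path from the root are independent.
- **(I2)** Let $v,v'\in T_n$ be distinct, with last common ancestor $w$. On the paths from the root to $v$ and $v'$, the displacements below the children of $w$ are mutually independent, and are jointly independent of the remaining displacements on these two paths.

Adaptive walks satisfy both. Define rational numbers by
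$$t_n=1+\sum_{k=1}^{n-1}\frac{(-t_k)^{n-k+1}}{(n-k+1)!},\qquad\text{so that}\quad (t_n)=\Bigl(1,\tfrac32,\tfrac{47}{24},\tfrac{2761}{1152},\dots\Bigr).\tag{1.3}$$

**Theorem 1.2.** (a) *Under* (I1), *we have $\widetilde M_n\ge\tau_n^0$ and $\mathbb EM_n\ge t_{n+1}-1$. For each $n$, some walk satisfying* (I1) *attains both bounds. The sequences $\tau_n^0-m_n$ and $t_n-m_n$ converge.*

(b) *Under* (I1) *and* (I2), *we have $\widetilde M_n=m_n+O(1)$, with an absolute implied constant.*

**Remark.** Condition (I2) cannot be dropped. If all vertices of a generation share one Poisson process, independently between generations, then (I1) holds and $M_n$ has the Gamma$(n)$ law.

The numbers displayed in (1.3) also occur in Gilbert and Mosteller's secretary problem with several choices [11]. The operator $Q_0$ is a close relative of the solvable front of Brunet and Derrida [6].

It was suggested in [1] that the PWIT has the heaviest tails among homogeneous walks, and the Poisson–Dirichlet walk the lightest. For the PWIT, with $u_n$ the distribution function of $M_n$, (1.2) gives
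$$\mathbb P\{M_{n+1}>m_n+x\}=e^{-Ju_n(m_n+x)}\le e^{\mathbb EM_n-m_n-x}\ll e^{-x}.$$
For the Poisson–Dirichlet walk, the tail is $\ll_\theta\exp(-e^{\theta x})$ for every $\theta<1$ [10].

To describe the true extremes, let $\log_j$ be the $j$-fold logarithm, and put
$$\mathcal L(x)=\prod_{j\ge1:\ \log_jx\ge e^{1/e}}e^{-1/e}\log_jx .$$
Let $\theta_*$ be the largest $\theta\ge1$ for which
$$s(\theta):=\inf_\beta\ \sum_{i\ge1}\frac1{\beta_0}\int_{\beta_i}^{\beta_i+\beta_0}e^{-\theta\Gamma_i^{-1}(p)}\,dp\ \ge\ e^{-\theta/e}.\tag{1.4}$$
The infimum is over $\beta_0>0$ and $\beta_1,\beta_2,\ldots\ge0$ with $\sum_{i\ge0}\beta_i=1$.

**Theorem 1.3.** *Let $x\ge0$.*

(a) *Every adaptive walk satisfies $\mathbb P\{M_n>m_n+x\}\ll\mathcal L(x)e^{-x}$ for all $n$. For the comonotone walk,*
$$\lim_{n\to\infty}\mathbb P\{M_n>m_n+x\}\asymp\mathcal L(x)e^{-x}.$$

(b) *We have $4/3\le\theta_*\le e/(e-1)$. There is a homogeneous walk with $\mathbb P\{M_n>m_n+x\}\ll_\theta\exp(-e^{\theta x})$ for all $n$ and all $\theta<\theta_*$. For each $\theta>\theta_*$ there is a constant $B$ such that every adaptive walk satisfies*
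$$\liminf_{n\to\infty}\mathbb P\{M_n>m_n+x\}\ge\exp(-Be^{\theta x}).\tag{1.5}$$
*For the Poisson–Dirichlet walk, a bound* (1.5) *holds for every $\theta>1$.*

Thus neither classical example is extremal. For a fixed walk, doubly exponential tails of this kind were studied by Hu [12]. The optimization over couplings uses the work of Wang and Wang [16] and of Blanchet, Lam, Liu and Wang [5].

Section 2 fixes notation, and Section 3 solves the extremal problems for fixed $n$. Section 4 proves one limit theorem for all the operators above. The three theorems are then proved in Sections 5, 6 and 7.

## 2. Notation

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ when also $g\ll f$. Implied constants do not depend on the walk or the operator.

Let $\gamma_i=\Gamma_i'$. For $y>0$,
$$\sum_i\gamma_i(y)=1,\qquad\sum_i(i-1)\gamma_i(y)=y,\qquad\sum_ii^2\gamma_i(y)=y^2+3y+1.\tag{2.1}$$
We also use Teicher's inequality $\Gamma_i(i)\le1-1/e$ [15].

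The set $\mathcal E$ of laws with exponential steps is convex and weakly compact. Let $\mathcal Q$ consist of $Q_-$, $Q_0$ and all the $Q_{\mathbf X}$. For $Q\in\mathcal Q$, write $u_n=u_n^Q=Q^n\mathbf 1_{[0,\infty)}$.

Put $m_0=0$ and $\ell_n=m_n-n/e$. Then $1/e\le m_{n+1}-m_n\le1$. Since $3/e>1.1$, for $2\le\lambda\le3$ and $K\ge0$ we have
$$\sum_{K\le k\le n-K}e^{\lambda(\ell_n-\ell_k-\ell_{n-k})}\ll(1+K)^{-1/10}.\tag{2.2}$$

## 3. Some basic inequalities

Every $Q\in\mathcal Q$ preserves order and commutes with translations. Part (c) below is an instance of the classical rearrangement inequality [14].

**Lemma 3.1.** *Let $Q\in\mathcal Q$, and let $u,\tilde u$ be distribution functions which are $O(e^x)$. Then:*

(a) *$Ju-u\,J^2u\le Qu\le\min(1,Ju)$.*

(b) *$|Qu-Q\tilde u|\le J|u-\tilde u|$. In particular, $Qu$ is 1-Lipschitz.*

(c) *$Q_+u\le Qu$. If $u$ is continuous and strictly increasing, and $Q_{\mathbf X}u(x)=Q_+u(x)$ for one $x$, then $\mathbf X$ has the law of $\mathbf X^+$.*

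(d) *$Q_{\mathbf X}u(x)$ is continuous on $\mathcal E\times\mathbb R$.*

*Proof.* Put $z_j=u(x-X_j)\le u(x)$. Then
$$\sum_jz_j\bigl(1-(j-1)u(x)\bigr)\le1-\prod_j(1-z_j)\le\sum_jz_j .$$
With (2.1), this gives (a) for $Q_{\mathbf X}$, and hence for $Q_-$ and $Q_0$.

Two products of numbers in $[0,1]$ differ by at most the sum of the absolute differences of their factors. This gives (b) for $Q_{\mathbf X}$ and $Q_-$, and (b) is clear for $Q_0$. For the Lipschitz property, take $\tilde u$ to be a translate of $u$.

For (c), it suffices to treat $Q=Q_{\mathbf X}$. Let $\xi_i$ be independent with distribution function $u$, and independent of $\mathbf X$. Put $U_i=\Gamma_i(X_i)$ and $a_i=\Gamma_i(x-\xi_i)$. Then
$$Q_{\mathbf X}u(x)=\mathbb P\{U_i\le a_i\text{ for some }i\}.$$
Given $\xi$, this probability is at least $\sup_ia_i$, with equality when the $U_i$ coincide.

Suppose that equality holds for almost every $\xi$, and fix $i\ne j$ and $0<a<b<1$. With positive probability, $a<a_i<a_j<b$ and all other $a_k$ are at most $a$. Indeed, the $a_k$ are independent, each has support $[0,1]$, and $\sum_k\mathbb Ea_k=Ju(x)<\infty$. For such $\xi$, equality forces $\{U_i\le a\}\subset\{U_j\le b\}$ up to a null set. Hence $U_j\le U_i$ almost surely for all $i,j$.

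For (d), keeping only $r$ factors causes an error of at most $\sum_{i>r}\mathbb Eu(x-X_i)$. This tends to zero and does not depend on the coupling. The finite product is almost surely continuous at $\mathbf X$, since the marginals have no atoms. Continuity in $x$ is uniform by (b). ∎

**Lemma 3.2.** *Every adaptive walk satisfies $u_n^+(x)\le\mathbb P\{M_n\le x\}\le u_n^-(x)$. For given $n$ and $x$, both bounds are attained.*

*Proof.* The process
$$\prod_{v\in T_k}\bigl(1-u^-_{n-k}(x-S(v))\bigr)\qquad(0\le k\le n)$$
is a submartingale, which starts at $1-u_n^-(x)$ and ends at $\mathbf 1\{M_n>x\}$. With $u^+$ in place of $u^-$, it is a supermartingale by Lemma 3.1(c).

The second process is a martingale for the comonotone walk. The first is a martingale if each $v\in T_k$ uses a law maximizing $Q_{\mathbf X}u^-_{n-k-1}(x-S(v))$. By Lemma 3.1(d) and compactness, a maximizer exists and can be chosen measurably in $S(v)$. ∎

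**Lemma 3.3.** *Under* (I1), *$\mathbb P\{M_n\le x\}\le u_n^0(x)$. For each $n$, some walk satisfying* (I1) *gives equality for all $x$. The law $u_n^0$ has mean $t_{n+1}-1$.*

*Proof.* Conditionally on the displacement $X_i$ of the $i$th child of the root, its subtree still satisfies (I1). The inequality therefore follows by induction and a union bound.

For now, define $t_{n+1}$ by $Ju_n^0(t_{n+1})=1$. Suppose we have a walk giving equality at level $n$. Let $\mathbb P_i$ be the joint law of a Gamma$(i)$ variable $X_i$ and an independent copy of that walk, and let $E_i=\{X_i+M_n\le t_{n+1}\}$. Then $\sum_i\mathbb P_i(E_i)=1$.

Choose an index $I$ with these probabilities. Sample the $I$th branch at the root from $\mathbb P_I(\cdot\mid E_I)$, and every other branch $i$ from $\mathbb P_i(\cdot\mid E_i^c)$. Branch $i$ has law $\mathbb P_i$, so (I1) holds. The events $E_i$ are now disjoint, so $M_{n+1}$ has distribution function $u_{n+1}^0$.

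By induction $u_{n+1}^0\le u_n^0$, so $u_n^0=1$ on $[t_{n+1},\infty)$. This gives the mean. It also gives $u_{n+1}^0(x)=Ju_n^0(x)-(x-t_{n+1})_+$, whence
$$u_n^0(x)=\frac{x^n}{n!}-\sum_{k=1}^n\frac{(x-t_k)_+^{n-k+1}}{(n-k+1)!}\qquad(x\ge0).$$
For large $x$, the right side is a polynomial equal to 1. Evaluating that polynomial at $0$ yields (1.3). ∎

## 4. A factorization along the front

We use the Wiener–Hopf factorization [9, Chapter XVIII], but make the cut along a curve. The weighted algebras are in the spirit of Chover, Ney and Wainger [8].

Consider sequences $\nu=(\nu_k)_{k\ge0}$ of locally finite signed measures, with $\nu_k$ carried by $[-k/e,\infty)$. We multiply them by $(\nu\nu')_n=\sum_k\nu_k*\nu'_{n-k}$, and abbreviate $\nu_k((-\infty,y])$ to $\nu_k(y)$. For $2\le\lambda\le3$, put
$$\|\nu\|_\lambda=\sup_k\ e^{\lambda\ell_k}\int e^{-\lambda y}\,|\nu_k|(dy).$$
By (2.2), $\|\nu\nu'\|_\lambda\ll\|\nu\|_\lambda\|\nu'\|_\lambda$. Hence the exponential of a sequence of finite norm has finite norm.

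Clearly $|\nu_k(\ell_k+x)|\le\|\nu\|_\lambda e^{\lambda x}$. More generally, any bound $|\nu_k(\ell_k+x)|\le Be^{\lambda x}$, valid for all $k$ and $x$, implies
$$\sum_{K\le k\le n-K}|(\nu_k*\nu'_{n-k})(\ell_n+x)|\ll(1+K)^{-1/10}B\|\nu'\|_\lambda e^{\lambda x}.\tag{4.1}$$

Let $\mu$ be Lebesgue measure on $(-1/e,\infty)$, placed in degree one. Then $e^{-ey}\mu(dy)$ is the step law of a centered random walk $(W_k)$. The density of $\mu^{*k}/k$ is $(y+k/e)^{k-1}/k!$ for $y>-k/e$. By Stirling's formula, its value at $\ell_k+x$ is $O(e^{ex})$, and it tends to $e^{1+ex}/\sqrt{2\pi}$ locally uniformly in $x$.

For $k\ge1$, split $\mu^{*k}/k=\alpha_k+\rho_k$, with $\alpha_k$ carried by $(-\infty,\ell_k+1]$ and $\rho_k$ by its complement. Put $\alpha_0=\rho_0=0$ and
$$G=\exp\alpha,\qquad H=\exp\rho,\qquad\text{so that}\quad(1-\mu)GH=1.$$
The density bound shows that $\|\alpha\|_\lambda$, $\|G\|_\lambda$ and $\|G^{-1}\|_\lambda$ are finite for $2\le\lambda<e$, and that $\|\rho\|_3$ and $\|H\|_3$ are finite. The sequence $\ell_k+1$ is subadditive. Therefore
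$$H_n\text{ and }(H^{-1})_n\text{ are carried by }(\ell_n+1,\infty)\qquad(n\ge1).\tag{4.2}$$

**Lemma 4.1.** *For all $Q\in\mathcal Q$, $n\ge0$ and $x\in\mathbb R$, we have $u_n(m_n+x)\ll e^{5x/2}$.*

*Proof.* Since $G-\mu G=H^{-1}$, (4.2) gives $G_n(y)=(\mu*G_{n-1})(y)$ for $y\le\ell_n+1$. For larger $y$, we have $G_n(y)\ge\alpha_n(\mathbb R)\ge1/B$, for an absolute constant $B\ge1$. As $u_n\le\min(1,Ju_{n-1})$, induction gives $u_n(n/e+y)\le BG_n(y)$. Now use $\|G\|_{5/2}<\infty$. ∎

**Lemma 4.2.** (a) *For fixed $j$, the function $e^{-2x}G_{n-j}(\ell_n+x)$ converges uniformly in $x$ as $n\to\infty$.*

(b) *The measure $e^{-ez}\sum_kG_k(dz)$ has uniformly bounded mass on unit intervals.*

*Proof.* Assertion (a) holds with $\alpha$ in place of $G$, by the density estimates. Differentiating $G=\exp\alpha$ with respect to the grading gives
$$G_n=\sum_{k<n}\frac{n-k}{n}\,\alpha_{n-k}*G_k .$$
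After the normalization in (a), the terms with $k<K$ converge uniformly. Those with $k>n-K$ tend to zero, and the others contribute $O(K^{-1/10})$ by (4.1). Let $K\to\infty$.

For (b), split each $\alpha_k$ at $0$. The measure in question becomes a convolution of two exponentials. By the Spitzer–Baxter identity [9, Section XVIII.3], the factor
$$\exp\Bigl(\sum_{k\ge1}k^{-1}\mathbb P\{W_k\in\cdot\,,\ W_k\le0\}\Bigr)$$
is the renewal measure of the descending ladder heights of $W$. It thus has bounded mass on unit intervals. The other factor has finite total mass, since
$$\sum_k\int_{z>0}e^{-ez}\alpha_k(dz)\le\|\alpha\|_2\sum_ke^{-2\ell_k}<\infty .\qquad∎$$

**Proposition 4.3.** *For each $x$, the sequence $u_n^Q(m_n+x)$ converges uniformly in $Q\in\mathcal Q$. The limit $\Phi=\Phi_Q$ is a continuous distribution function, and*
$$\Phi(x)=Q\Phi(x+1/e).\tag{4.3}$$

*Proof.* Put
$$\delta(x)=\limsup_{n,n'\to\infty}\ \sup_Q\,|u_n^Q(m_n+x)-u_{n'}^Q(m_{n'}+x)|.$$
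We first show that $\delta(x)\ll e^{ex}$.

Define $\nu$ by $\nu_n(y)=u_n(n/e+y)$, and put $f=\nu G^{-1}$. Lemma 4.1 and the bound $u_n\le1$ give $\|\nu\|_2\ll1$. Hence $\|f\|_2\ll1$.

Write $\nu(1-\mu)=1-D$. By Lemmas 3.1(a) and 4.1,
$$0\le D_n(\ell_n+x)=(Ju_{n-1}-Qu_{n-1})(m_n+x)\ll\min(e^{5x/2},e^{5x})\le e^{3x}.$$
Now $f=(1-D)H$. For $n\ge1$ and $x\le1$, (4.2) and (4.1) give $|f_n(\ell_n+x)|=(DH)_n(\ell_n+x)\ll e^{3x}$. Thus, for all $x$,
$$|f_n(\ell_n+x)|\ll\min(e^{2x},e^{3x}).\tag{4.4}$$

Since $\nu=Gf$, (4.1) shows that, for $n\ge2K$,
$$\begin{aligned}u_n(m_n+x)={}&\sum_{k<K}\int G_{n-k}(\ell_n+x-z)\,f_k(dz)\\&+\sum_{k<K}\int f_{n-k}(\ell_n+x-z)\,G_k(dz)+O(K^{-1/10}e^{2x}).\end{aligned}$$
The first sum converges uniformly in $Q$, by Lemma 4.2(a) and $\|f\|_2\ll1$. The second is $O(e^{ex})$ uniformly in $K$, by (4.4), Lemma 4.2(b) and $2<e<3$. Letting $K\to\infty$ proves that $\delta(x)\ll e^{ex}$.

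Next, apply Lemma 3.1(b) to $u_{n-1}(m_n+\cdot)$ and $u_{n'-1}(m_{n'}+\cdot)$. These functions are 1-Lipschitz, Lemma 4.1 dominates them, and $m_n-m_{n-1}\to1/e$. Fatou's lemma therefore gives $\delta\le\mu*\delta$.

So $h(x)=e^{-ex}\delta(x)$ is bounded, and $h(x-W_k)$ is a submartingale. Stop it when $x-W_k$ first exceeds $A$, which happens almost surely. Since $\delta\le1$, we obtain $h(x)\le e^{-eA}$ for every $A$. Hence $\delta=0$.

The limit is 1-Lipschitz. It tends to $0$ at $-\infty$ by Lemma 4.1, and to $1$ at $+\infty$ by (1.2) and $u_n\ge u_n^+$. Equation (4.3) follows from Lemma 3.1(b) and dominated convergence. ∎

We denote the limits by $\Phi_{\mathbf X}$, $\Phi_+$, $\Phi_-$ and $\Phi_0$.

## 5. Proof of Theorem 1.1

To pass to medians, we must exclude flat pieces.

**Lemma 5.1.** *Each $\Phi_{\mathbf X}$ is strictly increasing, and so is $\Phi_-$.*

*Proof.* Let $\Phi$ be one of these functions. By (4.3),
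$$\Phi(x)\ge\mathbb P\{X_1\le1/4\}\,\Phi(x+1/e-1/4).$$
Since $1/e>1/4$, it follows that $\Phi>0$ everywhere.

Suppose that $\Phi(x)<1$. Under any coupling, all the $X_i$ exceed $1/2$ with probability at least $1/2$. On that event, $\prod_i(1-\Phi(x+1/2-X_i))>0$ almost surely, because $\sum_i\Phi(x+1/2-X_i)$ has finite mean. The supremum defining $Q_-$ is attained, so in either case $\Phi(x+1/2-1/e)<1$. Hence $\Phi<1$ everywhere.

Now suppose that $\Phi(x_1)=\Phi(x_2)$ with $x_1<x_2$. Use the given $\mathbf X$ or, for $\Phi_-$, a maximizer at $x_1+1/e$. Then $Q_{\mathbf X}\Phi(x_2+1/e)\le Q_{\mathbf X}\Phi(x_1+1/e)$. The two products involved are positive and ordered factor by factor, so their first factors agree almost surely. As $X_1$ has support $[0,\infty)$, the function $\Phi$ is constant on a left half-line. This is impossible. ∎

Lemma 3.2 gives the attained bounds in part (a). Proposition 4.3 and Lemma 5.1 show that $\tau_n^\pm-m_n$ tends to the median $C_\pm$ of $\Phi_\pm$.

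For (b), let $C(\mathbf X)$ be the median of $\Phi_{\mathbf X}$. By Lemma 3.1(b), (d) and induction, each $u_n(x)$ is continuous on $\mathcal E$. So is the uniform limit $\Phi_{\mathbf X}(x)$. By Lemma 5.1, $C$ is continuous, and $\widetilde M_n(\mathbf X_n)-m_n\to C(\mathbf X)$ whenever $\mathbf X_n\to\mathbf X$ in law. Since $\mathcal E$ is compact and connected, the convergence is uniform and the range of $C$ is a compact interval.

We have $\Phi_{\mathbf X}\ge\Phi_+$, so $C(\mathbf X)\le C_+$. If equality holds, then at $x=C_++1/e$,
$$Q_{\mathbf X}\Phi_+(x)\le Q_{\mathbf X}\Phi_{\mathbf X}(x)=\tfrac12=Q_+\Phi_+(x).$$
Lemma 3.1(c) shows that $\mathbf X$ is comonotone. Any other $\mathbf X$ therefore has $C_-\le C(\mathbf X)<C_+$. ∎

## 6. Proof of Theorem 1.2

The attained bounds in (a) come from Lemma 3.3. We have $\Phi_0\ge\Phi_+>0$, so by (4.3) the function $\Phi_0$ increases strictly until it reaches 1. Thus $\tau_n^0-m_n$ converges. The centered means converge as well, with domination supplied by Lemma 4.1, (1.2) and $u_n^0\ge u_n^+$. This proves (a) and the lower bound in (b).

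For the upper bound we use a second moment, as in [1, 2]. Our weights come from the minimal path of an auxiliary PWIT.

By (1.1), there is $x=m_n+O(1)$ such that the PWIT has $\mathbb P\{M_n\le x\}\ge1/2$. Let $p_k(y_1,\dots,y_k)$ be the density of the first $k$ displacements on its minimal path, restricted to the event $\{M_n\le x\}$. Counting the vertices of $T_k$ that have a descendant in $T_n$ at or below $x$ shows that this density exists. The same count and Lemma 4.1 give
$$p_k(y)\le u_{n-k}(x-y_1-\dots-y_k)\ll e^{2(x-m_{n-k}-y_1-\dots-y_k)},\tag{6.1}$$
where $u_{n-k}$ refers to the PWIT. Also $p_k=\int p_{k+1}\,dy_{k+1}$ and $p_0\ge1/2$. Since the minimal path is at or above $M_k$ at level $k$,
$$\int p_k(y)e^{-2(y_1+\dots+y_k)}\,dy\le\mathbb Ee^{-2M_k}\ll e^{-2m_k}.\tag{6.2}$$

Now take a walk satisfying (I1) and (I2). Let $Y(v)$ be the list of displacements on the path to $v$, and put
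$$Z=\sum_{v\in T_n}p_n(Y(v)).$$
Then $Z>0$ implies $M_n\le x$. By (I1) and (2.1), $\mathbb EZ=p_0\ge1/2$.

Group the pairs of distinct vertices by their last common ancestor $w$, and use (I2) to integrate out the edges below the children of $w$. This gives
$$\mathbb EZ^2\le1+\sum_{k<n}\sum_{w\in T_k}\mathbb E\Bigl(\sum_ip_{k+1}(Y(wi))\Bigr)^2 .$$
We have $(\sum_iz_i)^2\le2\sum_ii^2z_i^2$, and $\sum_ii^2\gamma_i(y)\ll e^{2y}$. Using (I1), then (6.1), (6.2) and (2.2), we find that
$$\mathbb EZ^2\ll1+\sum_{k<n}\int e^{2y_{k+1}}p_{k+1}(y)^2\,dy\ll1+\sum_{k<n}e^{2(x-m_{n-k-1}-m_k)}\ll1 .$$

Form the same variables $Z_1,\dots,Z_r$ in the subtrees of the first $r$ children of the root. They are uncorrelated by (I2). By Chebyshev's inequality, they all vanish with probability $O(1/r)$. Moreover, $\mathbb P\{\max_{i\le r}X_i>4r\}\le r2^re^{-2r}$. Therefore
$$\mathbb P\{M_{n+1}>x+4r\}\ll1/r,$$
and a large absolute constant $r$ completes the proof. ∎

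## 7. Proof of Theorem 1.3

### The heaviest tail

By Lemma 3.2, it suffices to treat the comonotone walk. Given $X_1=t$, write $X_i=t+\Delta_i$. The identity $\Gamma_i(X_i)=1-e^{-t}$ says that $e^{\Delta_i}=\sum_{j<i}X_i^j/j!$.

Since $e^{\Delta_2}=1+X_2\le2e^{X_2/2}$, we have $X_2\le2t+2$. For $t\ge1$, Teicher's inequality gives $X_i\ge\max(t,i)$. Hence
$$e^{\Delta_2}\le2t+3,\qquad\text{and}\qquad e^{\Delta_i}\ge ti/2\quad(i\ge2,\ t\ge1).\tag{7.1}$$

Put $V_n(x)=\mathbb P\{M_n>m_n+x\}$, $L_n(x)=e^xV_n(x)$ and $d_n=m_{n+1}-m_n$. Conditioning on $X_1=t=x+d_n-y$ gives
$$L_{n+1}(x)=e^{-d_n}\int_{-\infty}^{x+d_n}L_n(y)\prod_{i\ge2}V_n(y-\Delta_i)\,dy.\tag{7.2}$$

Let $\Lambda(x)=\max(1,\sup_n\sup_{y\le x}L_n(y))$, and let $x$ be large. For $y\ge0$, (1.2) and (7.1) show that $L_n(y)\ll e^{y/10}$ and that the product in (7.2) is $O((xe^{-y})^{9/10})$. Consequently, in the integral:

- the ranges $y\le0$ and $y\ge2\log x$ contribute $O(1)$;
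- the range $0\le y\le\log x$ contributes at most $\Lambda(\log x)\log x$;
- the remaining range contributes $O(\Lambda(2\log x))$.

Since $d_n\ge1/e$, we get $\Lambda(x)\le(e^{-1/e}\log x+O(1))\Lambda(2\log x)$. Thus, for large $x$,
$$\Lambda(3x)\le e^{-1/e}\log x\,\bigl(1+O(1/\log x)\bigr)\Lambda(3\log x).$$
On iterating, the error factors have a bounded product. So $\Lambda(x)\ll\mathcal L(x)$, which is the upper bound.

For the lower bound, put $L(x)=e^x(1-\Phi_+(x))$. This function is positive and continuous, and it satisfies the limiting form of (7.2), with $1/e$ in place of $d_n$. If $0\le y\le\log x-\log_2x$, then Lemma 4.1 and (7.1) give
$$\sum_{i\ge2}\Phi_+(y-\Delta_i)\ll e^{2y}x^{-2}\le(\log x)^{-2}.$$
So the product in (7.2) is $1-O((\log x)^{-2})$ on this range.

Let $\kappa(x)=\min_{[0,x]}L/\mathcal L$. Restrict the integral to $\log x/\log_2x\le y\le\log x-\log_2x$, and use $y\mathcal L'(y)/\mathcal L(y)\ll1/\log y$. Since $\mathcal L(x)=e^{-1/e}\mathcal L(\log x)\log x$, we obtain
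$$L(x)/\mathcal L(x)\ge\kappa(\log x)\bigl(1-O((\log_2x)^{-1/2})\bigr).$$
Take $x_0$ large and $x_{j+1}=e^{x_j}$. Then $\kappa(x_{j+1})\ge\kappa(x_j)(1-O(x_{j-2}^{-1/2}))$ for $j\ge2$. Hence $\kappa\gg1$, and part (a) follows.

### The lightest tail

The relevant property of a vector $\mathbf X$ is
$$\sum_ie^{-\theta(X_i-1/e)}\ge1\quad\text{almost surely}.\tag{7.3}$$
By truncation, the law of this sum is continuous in $(\mathbf X,\theta)\in\mathcal E\times[1,\infty)$. So (7.3) is a closed condition.

We use two published results about bounded variables $Y_1,\dots,Y_r$ with nonincreasing densities on intervals $[a_i,b_i]$.

- **[16, Theorem 3.2].** If $\sum_i\mathbb EY_i\ge\sum_ia_i+\max_i(b_i-a_i)$, then some coupling makes $\sum_iY_i$ constant.
- **[5, Theorem 2].** Let $y_i$ be the decreasing quantile function of $Y_i$. The supremum over couplings of $\operatorname{ess\,inf}\sum_iY_i$ equals the infimum of $\sum_{i\le r}\beta_0^{-1}\int_{\beta_i}^{\beta_i+\beta_0}y_i$ over $\beta_0>0$ and $\beta_1,\dots,\beta_r\ge0$ with sum 1.

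For $\theta\ge1$, the variable $Y_i=e^{-\theta X_i}$ has a nonincreasing density, proportional to $y^{1/\theta-1}(\log(1/y))^{i-1}$ on $(0,1)$.

**Lemma 7.1.** *For $\theta\ge1$, some vector with exponential steps satisfies* (7.3) *if and only if* (1.4) *holds. There is a largest such $\theta$, and it lies in $[4/3,\,e/(e-1)]$.*

*Proof.* Fix $\beta$ as in (1.4). Under any coupling, the event that $\Gamma_i(X_i)\ge\beta_i$ for all $i$ has probability at least $\beta_0$. On this event, the conditional mean of $Y_i$ is at most the $i$th term of (1.4). So $\operatorname{ess\,inf}\sum_iY_i\le s(\theta)$.

Conversely, let $s_r$ be the infimum in [5] for the first $r$ variables. It is enough to show that $s(\theta)\le s_r+O(r2^{-r/2})$. Compactness then gives a coupling with $\sum_iY_i\ge s(\theta)$ almost surely.

We have $\int_0^1y_i\le2^{-i}$, so $y_i(p)\le2^{-i}/p$. By convexity, $|y_i'(p)|\le1/p$. Take any admissible $(\beta_0,\dots,\beta_r)$. If $\beta_0\ge1/(r+1)$, extend it by zeros. Otherwise some other $\beta_i$ is at least $1/(r+1)$; put $\beta_j=2^{-j/2}$ for $j>r$, and subtract their sum from $\beta_i$. In both cases the objective increases by $O(r2^{-r/2})$. This proves the equivalence.

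With probability at least $1-1/e$, every $X_i$ exceeds $1/e$. The terms of (7.3) with $X_i>1/e$ have total mean $1/\theta$. So (7.3) forces $\theta\le e/(e-1)$.

It remains to construct a vector for $\theta=4/3$, since closedness and compactness then give a largest $\theta$. Put $\beta_0=1-1/e$ and $\beta_i=\Gamma_i(1/e)$; these sum to 1. Define $\zeta_i$ by $\Gamma_i(\zeta_i)=\beta_i+\beta_0$. Choose an index $I\ge0$ with law $\beta$.

- If $I=i\ge1$, condition $X_i$ to be at most $1/e$, and each other $X_j$ to exceed $\zeta_j$. Then the inequality in (7.3) holds.
- If $I=0$, condition each $X_j$ to lie in $(1/e,\zeta_j]$, with a coupling still to be chosen.

This gives the correct marginals.

Direct evaluation gives $\zeta_1\ge2.8$, $\zeta_2\ge2.35$ and $\zeta_3\ge3.25$, and Teicher's inequality gives $\zeta_j\ge j$. Put $a_j=e^{-\theta\zeta_j}$, $A=\sum_ja_j$ and $b=e^{-\theta/e}$. Then $A<0.0872$ and $b>0.612$.

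As the densities are nonincreasing, $\mathbb E[Y_j;X_j>\zeta_j]\le a_j/(2e)$. Hence
$$\sum_j\mathbb E[Y_j\mid I=0]\ge\frac{3b/4-A/(2e)}{1-1/e}>b+A,$$
because $b(1/e-1/4)>0.072>A(1-1/(2e))$. For large $r$, the result of [16] therefore couples $Y_1,\dots,Y_r$ on $\{I=0\}$ so that their sum is a constant exceeding $b$. Thus (7.3) holds. ∎

*The lower bound* (1.5). We may assume that $\theta_*<\theta<2$. By Lemma 7.1 and compactness, there is $\eta\in(0,1)$ such that, under every law in $\mathcal E$,
$$\mathbb P\Bigl\{\sum_ie^{-\theta(X_i-1/e)}<1-\eta\Bigr\}>\eta.\tag{7.4}$$
On this event, every $X_i$ is at least $1/e+\eta/2$.

By Lemmas 4.1 and 5.1, for large $B$ the inequality $1-\Phi_-(x)\ge\exp(-Be^{\theta x})$ holds for all $x\le0$. Take also $B\eta\ge\log(1/\eta)$. If $x\ge0$ and the inequality holds up to $x-\eta/2$, then (4.3) and (7.4) give
$$1-\Phi_-(x)\ge\eta\exp\bigl(-B(1-\eta)e^{\theta x}\bigr)\ge\exp(-Be^{\theta x}).$$
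So it holds everywhere, and Lemma 3.2 gives (1.5).

For the Poisson–Dirichlet vector and $\theta>1$, we have $\sum_ie^{-\theta X_i}\le\max_ie^{-(\theta-1)X_i}$. This is arbitrarily small with positive probability. Thus (7.4) holds for this vector and some $\eta$, and the same argument applies to $\Phi_{\mathbf X}$.

*The upper bound.* Let $\mathbf X$ satisfy (7.3) with $\theta=\theta_*$, and fix $0<\vartheta<\theta$. By (1.1), choose $c_0\ge0$ with $\mathbb P\{M_n>m_n+c_0\}\le1/2$ for all $n$. We show by induction on $n$ that, for a small $c\in(0,1]$,
$$P_n(x):=\mathbb P\{M_n>m_n+c_0+x\}\le\exp(-ce^{\vartheta x})\qquad(x\ge0).\tag{7.5}$$
This is clear for $n=0$.

Put $z_i=x+1/e-X_i$, and let
$$\Sigma=\sum_{i:\,z_i\ge0}e^{\vartheta z_i},\qquad R=\sum_i\min(1,e^{\theta z_i}).$$
Since $d_n\ge1/e$, the induction hypothesis gives $P_{n+1}(x)\le\mathbb Ee^{-c\Sigma}$. By (7.3),
$$\Sigma\ge(e^{\theta x}-R)_+^{\vartheta/\theta}\ge e^{\vartheta x}-Re^{-(\theta-\vartheta)x}.$$
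The event $\{X_1\le1/4\}$ has probability greater than $1/5$, and on it $\Sigma\ge e^{\vartheta x}+1$ for large $x$. With $\varepsilon=ce^{-(\theta-\vartheta)x}$, it follows that
$$\exp(ce^{\vartheta x})\,P_{n+1}(x)\le\mathbb Ee^{\varepsilon R}-\tfrac15(1-e^{-c}).\tag{7.6}$$

Let $N(y)=\#\{i:X_i\le y\}$. By convexity,
$$\mathbb Ee^{\varepsilon N(y)}\le1+\sum_i(e^{\varepsilon i}-e^{\varepsilon(i-1)})\Gamma_i(y)=e^{(e^\varepsilon-1)y}.$$
Also $R=\int_0^\infty\theta e^{-\theta y}N(x+1/e+y)\,dy$. Jensen's inequality now gives $\mathbb Ee^{\varepsilon R}=1+O(\varepsilon x)$ for large $x$.

Hence the right side of (7.6) is at most 1 for $x\ge x_1$, where $x_1$ does not depend on $c$ or $n$. Choose $c$ with $ce^{\vartheta x_1}\le\log2$. Then (7.5) also holds for $x\le x_1$, by the choice of $c_0$. Since $\vartheta<\theta_*$ was arbitrary, the theorem follows. ∎

## References

[1] L. Addario-Berry and K. Ford, Poisson–Dirichlet branching random walks. *Ann. Appl. Probab.* **23** (2013), 283–307.

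[2] L. Addario-Berry and B. Reed, Minima in branching random walks. *Ann. Probab.* **37** (2009), 1044–1079.

[3] E. Aïdékon, Convergence in law of the minimum of a branching random walk. *Ann. Probab.* **41** (2013), 1362–1426.

[4] J. Barral, Y. Hu and T. Madaule, The minimum of a branching random walk outside the boundary case. *Bernoulli* **24** (2018), 801–841.

[5] J. Blanchet, H. Lam, Y. Liu and R. Wang, Convolution bounds on quantile aggregation. *Oper. Res.*; arXiv:2007.09320.

[6] É. Brunet and B. Derrida, An exactly solvable travelling wave equation in the Fisher–KPP class. *J. Stat. Phys.* **161** (2015), 801–820.

[7] X. Chen and H. Hou, Minimum and extremal process for a branching random walk outside the boundary case. arXiv:2601.07129 (2026).

[8] J. Chover, P. Ney and S. Wainger, Functions of probability measures. *J. Analyse Math.* **26** (1973), 255–302.

[9] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

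[10] K. Ford, S. Konyagin and F. Luca, Prime chains and Pratt trees. *Geom. Funct. Anal.* **20** (2010), 1231–1258.

[11] J. Gilbert and F. Mosteller, Recognizing the maximum of a sequence. *J. Amer. Statist. Assoc.* **61** (1966), 35–73.

[12] Y. Hu, How big is the minimum of a branching random walk? *Ann. Inst. Henri Poincaré Probab. Stat.* **52** (2016), 233–260.

[13] Y. Hu and Z. Shi, Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. *Ann. Probab.* **37** (2009), 742–789.

[14] G. G. Lorentz, An inequality for rearrangements. *Amer. Math. Monthly* **60** (1953), 176–179.

[15] H. Teicher, An inequality on Poisson probabilities. *Ann. Math. Statist.* **26** (1955), 147–149.

[16] B. Wang and R. Wang, Joint mixability. *Math. Oper. Res.* **41** (2016), 808–826.
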